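# How Much Harm Must Network-Agnostic Taxes Risk?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether locally computed tolls can be guaranteed never to increase congestion when users differ only slightly in their value of time. Brown and Marden showed that every nontrivial network-agnostic taxation mechanism degrades some network, provided that toll sensitivities can approach zero. We remove this hypothesis. The impossibility holds for every heterogeneous population, even one known to the planner, and already on four-vertex networks with affine latencies. We then determine the unavoidable harm exactly. Among all nontrivial mechanisms that charge at most $M$ times the marginal cost, the least perversity index is $M/(M-R)$, or infinity if $M\le R$. Here $R$ is a monopoly revenue that measures the spread of the values of time. The same number is the least achievable price of anarchy, and one generalized marginal-cost mechanism attains both.

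## I. Introduction

Self-interested routing can be arbitrarily less efficient than optimal routing [2], and tolls are the classical remedy. Marginal-cost tolls induce optimal flows when all users have unit sensitivity to money [3]. They are also *network-agnostic*: the toll on an edge is computed from that edge's latency function and flow alone.

When sensitivities differ, such tolls can make congestion worse. Brown and Marden [1] measure this risk by the *perversity index*, the worst-case ratio of tolled to untolled total latency. Their main theorem shows that every network-agnostic mechanism is trivial or has perversity index greater than $1$. It assumes that sensitivities range over $[S_{\rm L},S_{\rm U}]$ with $S_{\rm L}=0$, and its proof selects a sufficiently insensitive group of users after the mechanism is fixed. This leaves two questions:

1. Can perverse incentives be avoided if sensitivities are bounded away from zero, or if their distribution is known?
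2. If not, how small can the perversity index of a nontrivial mechanism be?

Theorem 1 answers the first question negatively for every heterogeneous population. Theorem 2 computes the perversity index of every generalized marginal-cost mechanism, and shows that each nontrivial mechanism is at least as perverse as a corresponding one of these. Theorem 3 then answers the second question. If only the sensitivity range is known and tolls are at most $M$ times the marginal cost, the answer is

$$\frac{M}{M-(1/S_{\rm L}-1/S_{\rm U})}$$

when the denominator is positive, and infinity otherwise. In the setting of [1], every nontrivial mechanism has *infinite* perversity index.

## II. Model and Related Work

### A. Routing Game

A routing problem $G$ consists of a finite directed network (parallel edges are allowed), a mass $r>0$ of traffic from a source $\sigma$ to a destination $t$, and latency functions $\ell_e:[0,\infty)\to[0,\infty)$. As in [1], these are nondecreasing, convex, and continuously differentiable. The total latency of a flow is $\mathcal L(f)=\sum_e f_e\ell_e(f_e)$, and its minimum is $\mathcal L^*(G)$. We write $\mathcal G$ for the class of all routing problems.

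We describe users by their *value of time*, the reciprocal of their sensitivity. A *population* is a nondecreasing, left-continuous function $v:(0,1)\to(0,\infty)$, where $v(q)$ is the value of the user at quantile $q$. It is *heterogeneous* if it is not constant. Under tolls $\tau_e$, the cost of path $p$ to user $q$ is

$$\sum_{e\in p}\big[v(q)\ell_e(f_e)+\tau_e(f_e)\big].$$

In a *Nash flow*, almost every user takes a cheapest path. Nash flows exist whenever the tolls are continuous in the flow [4].

Two statistics of the population will matter:

$$v_0=\inf_q v(q),\qquad R=\sup_{q}\,(1-q)\big(v(q)-v_0\big).$$

Thus $R$ is the best revenue obtainable by posting a price to a buyer whose value is distributed as $v-v_0$. It is positive exactly when $v$ is heterogeneous.

### B. Taxation Mechanisms and Performance Metrics

A *network-agnostic mechanism* $T$ assigns to each latency function $\ell$ a continuous toll function $T(\ell):[0,\infty)\to\mathbb R$. We assume nothing about how $T(\ell)$ depends on $\ell$. The mechanism is *trivial* if, for some constant $\kappa$, $T(\ell)=\kappa\ell$ for all $\ell$. The *generalized marginal-cost mechanism* $T(\kappa_1,\kappa_2)$ charges $\kappa_1\ell(f)+\kappa_2f\ell'(f)$.

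Let $\mathcal L^{\rm nf}(G,v,T)$ be the worst total latency of a tolled Nash flow, and let $\mathcal L^{\rm nf}(G,\emptyset)$ be the total latency of an untolled one. For a class $\mathcal G'$ of problems,

$${\rm PI}(\mathcal G',v,T)=\sup_{G\in\mathcal G'}\frac{\mathcal L^{\rm nf}(G,v,T)}{\mathcal L^{\rm nf}(G,\emptyset)},\qquad {\rm PoA}(\mathcal G',v,T)=\sup_{G\in\mathcal G'}\frac{\mathcal L^{\rm nf}(G,v,T)}{\mathcal L^*(G)}.$$

Clearly ${\rm PI}\le{\rm PoA}$. When $v$ is omitted, we also take the supremum over populations with sensitivities in $[S_{\rm L},S_{\rm U}]$, as in [1]. We write $[z]_+=\max\{z,0\}$, and set $0/0=1$ and $z/0=\infty$ for $z>0$.

### C. Related Work

The closest result is [1, Theorem 1]. That paper also shows that suitable generalized marginal-cost tolls are non-perverse on parallel networks. The mechanism $T(M,M)$ approaches optimal routing as $M\to\infty$ [5]. Bounded tolls and subsidies are compared in [6], and the price of anarchy of diverse biased populations is studied in [7].

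For mixtures of selfish and fully altruistic users, Brown [8] finds tight perversity bounds on series-parallel networks with type-dependent path sets. Conditions under which a second class of users helps or hurts appear in [9]–[11]. These works fix the form of the users' costs, whereas our lower bounds apply to arbitrary mechanisms.

We borrow several ideas. The reduction to generalized marginal-cost tolls in Lemma 1 is due to [1]; we reprove it for a fixed population and without the measurability assumption used there. Lemma 2 uses the classical argument that a posted price is optimal for a single buyer [12]. It also combines the variational inequalities of two equilibria, as Cheng and Jiang [13] do for approximate equilibria. The network in Lemma 4 is a relative of the generalized Braess graphs of [14].

## III. Our Contributions

We begin by showing that an arbitrarily small difference between users makes marginal-cost tolls perverse.

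**Example 1.** Let $0<\gamma_1<\gamma_2$, and put $\bar\gamma=(\gamma_1+\gamma_2)/2$ and $\rho=(\gamma_2-\gamma_1)/2$. For small $\eta>0$, route $r=2$ through the following network on the vertices $\sigma,i,j,t$.

| Edges | Latency |
|---|---|
| $\sigma i$ and $jt$ | $(1+\eta)f$ |
| $\sigma j$ and $it$ | $f+(1+\bar\gamma)\eta$ |
| $ij$ and $ji$ | $\rho\eta$ |

Call $\sigma it$ and $\sigma jt$ the *direct* paths. Without tolls, put $z=\gamma_1\eta/(2+\eta)$, send $2z$ along $\sigma ijt$, and send $1-z$ along each direct path. These three paths have latency $2+(2+\bar\gamma)\eta+\eta z$, and $\sigma jit$ is slower. Hence

$$\mathcal L^{\rm nf}(G,\emptyset)=4+2(2+\bar\gamma)\eta+O(\eta^2).\tag{1}$$

Now fix $\mu\in(0,1]$. Send $\mu$ along each of $\sigma ijt$ and $\sigma jit$, and $1-\mu$ along each direct path. The total latency is

$$4+2(2+\bar\gamma)\eta+2\mu\rho\eta,\tag{2}$$

which exceeds (1) for small $\eta$. At this flow, a user with edge costs $\ell+\gamma f\ell'$ is indifferent between the direct paths. Relative to them,

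$$\sigma ijt\text{ costs }(\gamma-\gamma_1)\eta\text{ more},\qquad \sigma jit\text{ costs }(\gamma_2-\gamma)\eta\text{ more}.\tag{3}$$

So if half the users have sensitivity $\gamma_1$ and half have $\gamma_2$, the flow with $\mu=1$ is a Nash flow under marginal-cost tolls.

### A. Any heterogeneity makes perverse incentives unavoidable

Let $\mathcal C$ be any set of latency functions containing the affine ones. Let $\mathcal G_4(\mathcal C)$ be the class of problems with at most four vertices and latencies in $\mathcal C$.

**Theorem 1.** *Let $v$ be heterogeneous. Then ${\rm PI}(\mathcal G_4(\mathcal C),v,T)=1$ if and only if there is a constant $\kappa$ such that $T(\ell)=\kappa\ell$ for all $\ell\in\mathcal C$ and $v(q)+\kappa>0$ for all $q$.*

Such tolls change no user's preferences. Consequently, if $\mathcal G'$ is the class of all problems with latencies in $\mathcal C$, the implication of [1],

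$${\rm PoA}(\mathcal G',T)<{\rm PoA}(\mathcal G',\emptyset)\ \Longrightarrow\ {\rm PI}(\mathcal G',T)>1,$$

holds for all $0\le S_{\rm L}<S_{\rm U}\le\infty$. The proof rests on the following lemma, which is proved in the Appendix.

**Lemma 1.** *If ${\rm PI}(\mathcal G_4(\mathcal C),v,T)=1$, then $T$ agrees on $\mathcal C$ with some $T(\kappa_1,\kappa_2)$, where $\kappa_2\ge0$ and $v(q)+\kappa_1>0$ for all $q$.*

*Proof of Theorem 1.* Sufficiency is immediate. For necessity, Lemma 1 leaves only the case $\kappa_2>0$ to exclude. Up to a positive factor, user $q$ then has edge costs $\ell+\gamma(q)f\ell'$, where $\gamma(q)=\kappa_2/(v(q)+\kappa_1)$.

By heterogeneity, some $q<1/2$ satisfies $\gamma_1:=\gamma(1-q)<\gamma(q)=:\gamma_2$. In Example 1, assign the users above $1-q$ to $\sigma ijt$ and those below $q$ to $\sigma jit$. Divide the rest equally between the direct paths. By (3), this is a Nash flow. Its total latency is (2) with $\mu=2q$, which exceeds (1) for small $\eta$. ∎

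### B. Generalized marginal-cost tolls do the least harm

To measure the harm done by an arbitrary mechanism, we examine its tolls on steep edges. For $0<\epsilon<1/2$, define the smoothed hinge

$$h_\epsilon(f)=\varphi_\epsilon\Big(1+\frac{f-1}{\epsilon}\Big),\qquad \varphi_\epsilon(z)=\begin{cases}(z+\epsilon)^2/(4\epsilon)&|z|\le\epsilon,\\ [z]_+&|z|\ge\epsilon.\end{cases}$$

This latency function vanishes on $[0,1-2\epsilon]$ and has $h_\epsilon(1)=1$ and $h_\epsilon'(1)=1/\epsilon$. Moreover,

$$h_\epsilon(f)>0\ \Longrightarrow\ \big|f-1-\epsilon(h_\epsilon(f)-1)\big|\le\epsilon^2.\tag{4}$$

Writing $\mathbf 1$ for the constant latency $1$, define the *coefficients* of $T$ by

$$\kappa_1=T(\mathbf 1)(1),\qquad \kappa_2=\limsup_{\epsilon\to0}\ \epsilon\,T(h_\epsilon)(1).$$

For $T(\kappa_1,\kappa_2)$ these are its two parameters.

**Theorem 2.** *Let $v$ be heterogeneous, and let $T$ be a nontrivial network-agnostic mechanism with coefficients $\kappa_1,\kappa_2$. If $\kappa_2\notin(0,\infty)$, then ${\rm PI}(\mathcal G,v,T)=\infty$. Otherwise*

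$${\rm PI}(\mathcal G,v,T)\ \ge\ \frac{\kappa_2}{\big[\min\{\kappa_2-R,\ \kappa_1+v_0\}\big]_+},\tag{5}$$

*and equality holds for $T=T(\kappa_1,\kappa_2)$.*

For example, let values of time be uniform on $[1,1+D]$. Then $R=D/4$, so ordinary marginal-cost tolls have perversity index exactly $4/[4-D]_+$.

The equality in Theorem 2 comes from the following upper bound. Both results are proved in the Appendix.

**Lemma 2.** *Let $\kappa_2>0$ and $R<\infty$. Let $y$ be a Nash flow under $T(\kappa_1,\kappa_2)$, and let $x$ be an untolled Nash flow. Then*

$$\min\{\kappa_2-R,\ \kappa_1+v_0\}\,\mathcal L(y)\le\kappa_2\,\mathcal L(x).$$

*If $\kappa_1+v_0+R\le\kappa_2$, this holds for every feasible flow $x$.*

When $R=0$, Lemma 2 shows that $T(1,1)$ is non-perverse. Thus a population admits a nontrivial mechanism that harms no network if and only if it is homogeneous.

## IV. One mechanism minimizes both perversity and anarchy

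By (5), larger tolls can reduce the harm, so we optimize subject to a cap. For $M>0$, call $T$ *$M$-bounded* if $T(\ell)(f)\le M\big(\ell(f)+f\ell'(f)\big)$ for all $\ell$ and $f$. For $T(\kappa_1,\kappa_2)$ this is the constraint $\kappa_1,\kappa_2\le M$ used in [1].

**Theorem 3.** *For every heterogeneous population $v$,*

$$\min_{\substack{T\ M\text{-bounded}\\ \text{nontrivial}}}{\rm PI}(\mathcal G,v,T)\ =\ \min_{T\ M\text{-bounded}}{\rm PoA}(\mathcal G,v,T)\ =\ \frac{M}{[M-R]_+}.$$

*If $M>R$, both minima are attained by $T(M-R-v_0,\,M)$.*

*For $0\le S_{\rm L}<S_{\rm U}\le\infty$, the same identities hold for ${\rm PI}(\mathcal G,T)$ and ${\rm PoA}(\mathcal G,T)$, with $R$ replaced by $\Delta=1/S_{\rm L}-1/S_{\rm U}$. If $M>\Delta$, both minima are attained by $T(M-1/S_{\rm L},\,M)$.*

*Proof.* An $M$-bounded mechanism has $\kappa_2\le M$. If it is nontrivial, Theorem 2 gives ${\rm PoA}\ge{\rm PI}\ge M/[M-R]_+$. A trivial mechanism either leaves all preferences unchanged or makes a positive fraction of users weakly prefer the slower of any two constant edges. Its price of anarchy is infinite in both cases, by [2] in the first. The matching upper bound is the last statement of Lemma 2.

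For a sensitivity range, $R$ approaches $\Delta$ along two-valued populations whose values approach the ends of the range and whose lower value has vanishing mass. This gives the lower bound. Every population in the range has $v_0\ge1/S_{\rm U}$ and $v_0+R\le1/S_{\rm L}$. So $\kappa_1=M-1/S_{\rm L}$ satisfies $M-\Delta\le\kappa_1+v_0\le M-R$, and Lemma 2 applies again. ∎

The optimal $\kappa_1$ may be negative. If subsidies are unavailable, $T(M,M)$ attains the same perversity index.

**Corollary 4.** *If $S_{\rm U}>S_{\rm L}=0$, every nontrivial network-agnostic mechanism, bounded or not, has ${\rm PI}(\mathcal G,T)=\infty$.*

*Proof.* The coefficient $\kappa_2$ does not depend on the population, while $R$ can be arbitrarily large. Apply Theorem 2. ∎

## V. Conclusion

Any heterogeneity among users forces nontrivial network-agnostic tolls to harm some network, and the least possible harm is determined by the ratio $R/M$. Our lower bounds concern the worst Nash flow, and the networks that approach (5) are large and have steep latencies. We leave open the exact values for polynomial latencies of fixed degree and for networks of fixed size.

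## APPENDIX: Proofs

*Proof of Lemma 1.* Call $(\ell(y),y\ell'(y))$ the *signature* of an edge at flow $y>0$. For $0<g\le b$, let $F(b,g)$ be the toll at unit flow on the affine edge $gf+b-g$.

Take a path of at most two edges whose signatures at flow $y$ sum to $(b,g)$. Place it in parallel with this affine edge, and let $r=y+1$. The split $(y,1)$ equalizes both latencies and marginal costs. It is therefore an untolled Nash flow and, by strict convexity, the unique optimum. Non-perversity forces it to be the tolled Nash flow. Both routes are used and have equal latency, so *the toll on the path equals $F(b,g)$*.

It follows that $F$ is additive. Also, $F(g,g)$ is the toll on $\ell(f)=f$ at flow $g$, so it is continuous and hence linear in $g$. Putting a constant edge $\beta\ge0$ in series with a linear edge gives

$$T(\beta)(y)=F(g+\beta,g)-F(g,g)\qquad\text{for all }y,g>0.$$

Both sides therefore equal an additive function $F_0(\beta)$.

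Consider parallel constant edges $1$ and $1+\beta$ with $\beta>0$. We must have $v(q)\beta+F_0(\beta)>0$ for every $q$, since otherwise the users below $q$ could take the slower edge. A nonnegative additive function on $[0,\infty)$ is monotone and thus linear. So $F_0(\beta)=\kappa_1\beta$ with $v(q)+\kappa_1>0$, and $F(b,g)=\kappa_1b+\kappa_2g$ for some $\kappa_2$.

Given any $\ell\in\mathcal C$ with signature $(b,g)$ at $y$, append an affine edge with signature $(g+1,1)$. The toll on this path is $F(b+g+1,g+1)$, so $T(\ell)(y)=\kappa_1b+\kappa_2g$. Continuity covers $y=0$.

Finally, suppose $\kappa_2<0$, and route $r=2$ on parallel edges with latencies $f$ and $1$. If $f_1\le1$, every user strictly prefers the first edge. So a Nash flow has $f_1>1$ and total latency $f_1^2+2-f_1$, which exceeds the untolled value $2$. ∎

### Proofs for Theorem 2: the upper bound

*Proof of Lemma 2.* Rescaling the unit of flow, assume $r=1$. Put

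$$\theta=\kappa_1+v_0,\qquad a_e=\ell_e(x_e),\qquad b_e=\ell_e(y_e),\qquad p_e=\theta b_e+\kappa_2y_e\ell_e'(y_e).$$

If $B$ and $P$ are the sums of $b_e$ and $p_e$ along a path, then that path costs user $q$ exactly $(v(q)-v_0)B+P$.

The pair $(B_0,P_0)=(b\cdot x,\,p\cdot x)$ is an average of the pairs of paths, so each user weakly prefers her own path to it. In particular, used paths with $B\ge B_0$ have $P\le P_0$.

List the other pairs used in $y$ as $(B_j,P_j)$, with $B_0>B_1>\dots>B_n\ge0$; used paths with equal $B$ have equal $P$. Let $\pi_j$ be the mass using the pairs $j,\dots,n$, and let

$$z_j=\frac{P_j-P_{j-1}}{B_{j-1}-B_j}.$$

Users of pair $j$ weakly prefer it to pair $j-1$, so they have $v-v_0\ge z_j$. Users of faster pairs have values of time at least as large, as one sees by adding the two preference inequalities. Hence $\pi_jz_j\le R$, and

$$p\cdot(y-x)\le\sum_j\pi_j(P_j-P_{j-1})=\sum_j\pi_jz_j(B_{j-1}-B_j)\le R\,b\cdot x.$$

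Convexity gives $\ell_e'(y_e)(y_e-x_e)\ge b_e-a_e$. Substituting,

$$(\theta+\kappa_2)\mathcal L(y)\le\kappa_2\,a\cdot y+W\,b\cdot x,\qquad W=\max\{\kappa_2,\ \theta+R\}.$$

Monotonicity gives $(a-b)\cdot(x-y)\ge0$, that is, $b\cdot x\le\mathcal L(x)+\mathcal L(y)-a\cdot y$. Therefore

$$(\theta+\kappa_2-W)\mathcal L(y)\le\kappa_2\mathcal L(x)-(W-\kappa_2)\,a\cdot(y-x).$$

The coefficient on the left is $\min\{\theta,\kappa_2-R\}$. The last term can be dropped if $W=\kappa_2$. It can also be dropped if $x$ is an untolled Nash flow, since then $a\cdot(y-x)\ge0$. ∎

### Proofs for Theorem 2: the lower bound

Throughout, assume $C={\rm PI}(\mathcal G,v,T)<\infty$, and write $K(\epsilon)=T(h_\epsilon)(1)$. A single-edge network shows that $C\ge1$.

For $n,m>0$, the *scaled edge* $\ell^{n,m}$ has latency $n\ell(f/m)$ and toll $nT(\ell)(f/m)$. A *link* is a finite series of scaled edges, and links are scaled edge by edge. A link is *rational* if all its scaling parameters are rational.

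The bound $C$ applies to every network of rational links. To see this, multiply all parameters $n$ by one integer, and all parameters $m$ and the demand by another, so that the parameters become integers. Then replace $\ell^{n,m}$ by $m$ disjoint chains of $n$ copies of $\ell$. Spreading traffic evenly over the chains preserves tolled and untolled Nash flows and the ratio of their total latencies.

Lemma 3 collects what two-link networks reveal about $T$. Lemma 4 gives the main construction, and Lemma 5 removes its rationality assumptions.

**Lemma 3.**

*(a) For each $q$ there is $c>0$ such that $v(q)\ell(f)+T(\ell)(f)\ge c\max\{\ell(f),|T(\ell)(f)|\}$ for all $\ell$ and $f$.*

*(b) If $\ell$ vanishes on $[0,x]$ with $x>0$, then so does $T(\ell)$.*

*(c) $\kappa_2\le C(\kappa_1+v_0)$.*

*Proof.* Fix a rational $q\in(0,1)$, and for a link $A$ write $J(A)=v(q)\ell_A(1)+\tau_A(1)$. We claim that rational links satisfy

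$$J(A)\le J(A')\ \Longrightarrow\ q\,\ell_A(1)\le C\,\ell_{A'}\Big(\frac1{1-q}\Big).\tag{6}$$

We may assume $\ell_A(1)\ge\ell_{A'}(1)$. Put $A^{1,q}$ and $(A')^{1,1-q}$ in parallel, with $r=1$. When the first link carries $p\ge q$, it is at least as slow as the second. So if one user weakly prefers it, all lower users do.

Let $p^*$ be the supremum of those $p\in[q,1)$ for which user $p$ weakly prefers the first link when it carries $p$. The value $p=q$ qualifies. By continuity, assigning exactly the users below $p^*$ to the first link gives a Nash flow. Its total latency is at least $q\ell_A(1)$, while the untolled total latency is at most $\ell_{A'}(1/(1-q))$. This proves (6).

Let $\theta_q=J(\mathbf 1)=v(q)+\kappa_1$. Applying (6) to $A=\mathbf 1^{n,1}$ and $A'=\mathbf 1$ with $n$ large shows that $\theta_q>0$. For rational $n,y>0$, let $A_n=\ell^{n,1/y}$, so that $J(A_n)=nJ_0$ with $J_0=v(q)\ell(y)+T(\ell)(y)$.

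(a) Take $A'=\mathbf 1$. If $J_0<0$, then $A_n$ in series with $\mathbf 1^{n',1}$ violates (6) for $n'>C/q$ and large $n$. So $J_0\ge0$. By (6), $nJ_0\le\theta_q$ implies $qn\ell(y)\le C$. Hence $\ell(y)\le CJ_0/(q\theta_q)$. Since also $|T(\ell)(y)|\le J_0+v(q)\ell(y)$, the claim holds for rational $q$ and $y$. It extends by monotonicity in $q$ and continuity in $y$.

(b) Let $y\in(0,x)$ be rational, and choose $q$ with $y/(1-q)\le x$. By (a), $T(\ell)(y)\ge0$. If it were positive, (6) with $A=\mathbf 1$, $A'=A_n$ and large $n$ would give $q\le0$. Continuity finishes the proof.

(c) Applying (6) to $A=\mathbf 1^{n,1}$ and $A'=h_\epsilon$ for all rational $n$ gives

$$q\big(v(q)+K(\epsilon)\big)\le C\theta_q\Big(1+\frac{q}{(1-q)\epsilon}\Big).$$

Thus $\kappa_2\le C\theta_q/(1-q)$. Let $q\to0$. ∎

Write $\bar v(q)$ for the interval $[v(q),v(q^+)]$.

**Definition 1.** A *configuration* consists of three links $(\ell_k,\tau_k)$, masses $r_k>0$ summing to $1$, thresholds $u<w$, and targets $X_k>0$. With

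$$b_k=\ell_k(r_k),\qquad c_k(z)=zb_k+\tau_k(r_k),\qquad \delta=1-X_1-X_2-X_3,$$

these must satisfy $b_1>b_2>b_3$, $\delta>0$, and

$$u\in\bar v(r_1),\quad w\in\bar v(r_1+r_2),\quad c_1(u)=c_2(u),\quad c_2(w)=c_3(w),\tag{7}$$

$$\delta\,c_2(w)<(w-u)\min\{X_1(b_1-b_2),\ X_3(b_2-b_3)\}.\tag{8}$$

By (7), if the three links are placed in parallel, it is a Nash flow for the lowest $r_1$ users to take link 1, the next $r_2$ link 2, and the rest link 3. The next lemma adds shortcuts that let untolled traffic behave as if the loads were $X_k$, although these sum to less than $1$. Condition (8) keeps tolled users off the shortcuts.

**Lemma 4.** *Consider a configuration with rational links and targets. Put $a_k=\ell_k(X_k)$ and $\bar a=(X_1a_1+X_3a_3)/(1-X_2)$. If $\bar a\le\min\{a_1,a_3\}$, then*

$$\sum_kr_kb_k\le C\max\{\bar a,a_2\}.$$

*Proof.* Let $d=1-X_2$. Choose positive integers $L,L_1,L_3$ with $L_k/L=X_k/d$ for $k=1,3$. Since $\delta>0$, we have $L_1+L_3<L$.

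*The network.* For large $N$, take vertices $z_0=\sigma,z_1,\dots,z_N=t$ and $r=1$.

- For $k\in\{1,3\}$ and each integer $i$ with $-L_k<i<N$, the $i$-th *$k$-block* leads from $z_{\max\{i,0\}}$ to $z_{\min\{i+L_k,N\}}$. If it advances the index by $j$, it is link $k$ scaled by $(j,1/L_k)$.
- Insert a zero-latency edge after each 1-block and before each 3-block. Each 1-block then has its own end vertex, and each 3-block its own start vertex.
- For $0\le i\le N-L$, add a zero-latency edge from the end of the $i$-th 1-block to the start of the $(i+L-L_3)$-th 3-block. These two blocks and this edge form a *shortcut* from $z_i$ to $z_{i+L}$.

Call this network the *ladder*. In parallel with it, place a *bypass* from $\sigma$ to $t$, namely link 2 scaled by $(N,1)$. Every ladder path is a sequence of *moves*, each of which is a 1-block, a 3-block, or a shortcut. Zero-latency edges are toll-free by Lemma 3(b).

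*The tolled flow.* The $k$-blocks form $L_k$ edge-disjoint paths from $\sigma$ to $t$, one for each residue of $i$ modulo $L_k$. Spread group $k$ evenly over these paths for $k=1,3$, and put group 2 on the bypass. For a user of value $z$, the cost per unit of advance is $c_k(z)$ on a $k$-block, $c_2(z)$ on the bypass, and

$$c_0(z)=\big(X_1c_1(z)+X_3c_3(z)\big)/d$$

on a shortcut. The flow is therefore a Nash flow if $c_0\ge\min\{c_1,c_2,c_3\}$ everywhere.

By (7),

$$d\,\big(c_0(z)-c_2(z)\big)=X_1(b_1-b_2)(z-u)+X_3(b_2-b_3)(w-z)-\delta c_2(z).$$

By (8), this is positive on $[u,w]$. The slope of $c_0$ is less than $b_1$ and $c_0(u)>c_1(u)$, so $c_0>c_1$ for $z<u$. Lemma 3(a) gives $c_1(u)\ge0$, and $c_1(u)<c_3(u)$, so $c_0(u)<c_3(u)$. Since $c_0(w)>c_3(w)$ and both functions are affine, $c_0>c_3$ for $z>w$. Thus we have a Nash flow, with total latency $N\sum_kr_kb_k$.

*The untolled flow.* Implied constants below do not depend on $N$. Let $f$ be an untolled Nash flow of mass $d$ on the ladder alone. Regard each block as one edge, and give each edge the reference length $\hat a_e=\ell_e(d/L)$. Since $d/L=X_k/L_k$, the reference length per unit of advance is $a_k$ on a $k$-block and $\bar a$ on a shortcut. Hence $\hat a\cdot f\ge dN\bar a$.

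Define a comparison flow $g$ as follows. For each $i=0,\dots,L-1$, send mass $d/L$ to $z_i$ along 1-blocks, then along shortcuts for as long as possible, and then to $t$ along 1-blocks. Each of these paths has reference length $N\bar a+O(1)$, and $g_e=d/L$ on all but $O(1)$ blocks. The Nash condition $\ell(f)\cdot(f-g)\le0$ now gives

$$\sum_e(\ell_e(f_e)-\hat a_e)(f_e-g_e)\le\hat a\cdot(g-f)\le O(1).$$

All flows lie in $[0,1]$, and the edge latencies come from a fixed finite set of functions. So replacing $g_e$ by $d/L$ changes the sum by $O(1)$. These functions are nondecreasing and Lipschitz on $[0,1]$, and therefore

$$\sum_e(\ell_e(f_e)-\hat a_e)^2\le O(1)\sum_e(\ell_e(f_e)-\hat a_e)(f_e-d/L)=O(1).$$

By the Cauchy–Schwarz inequality, each path of $g$ has latency $N\bar a+O(\sqrt N)$ under $f$. Thus the ladder's equilibrium latency satisfies $\Lambda(d)\le N\bar a+O(\sqrt N)$.

The function $\Lambda$ is nondecreasing, because Nash flows $f,f'$ of masses $d,d'$ satisfy

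$$0\le(\ell(f)-\ell(f'))\cdot(f-f')\le(\Lambda(d)-\Lambda(d'))(d-d').$$

In an untolled Nash flow of the whole network, either the bypass carries at most $X_2$ or the ladder carries less than $d$. Its total latency is therefore at most $N\max\{a_2,\bar a\}+O(\sqrt N)$. Let $N\to\infty$. ∎

Rounding a configuration destroys the equalities in (7). We restore them with two small, steep edges whose costs adjust in equilibrium.

**Lemma 5.** *Consider any configuration with $u=v(r_1)$, $w=v(r_1+r_2)$, and $\ell_k(X_k)=a$ for all $k$, where $0<a<b_2$. Then $\sum_kr_kb_k\le Ca$.*

*Proof.* We have $X_1<r_1$, $X_2<r_2$, and $\bar a<a$. By Lemma 3(a), $\alpha=c_2(u)$ and $\beta=c_2(w)$ are positive.

Fix a small rational $\eta>0$. Scale link 1 by $(1-\eta^2,1)$ and link 3 by $(1+\eta^4,1)$. Then round all scaling parameters to rationals, so finely that $\ell_k(r_k)$, $\tau_k(r_k)$ and $\ell_k(X_k)$ change by at most $\eta^5$. Now

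$$c_1(u)-c_2(u)=-\alpha\eta^2+O(\eta^5),\qquad c_2(w)-c_3(w)=-\beta\eta^4+O(\eta^5).$$

For small $\epsilon$, let $I=[1-2\epsilon,y^*]$, where $y^*\le1$ is the first point at which $\max\{h_\epsilon,|T(h_\epsilon)|\}$ reaches $1$. By Lemma 3(b), both functions vanish at the left end of $I$. Choose rationals $m_k\in(r_k-\epsilon,r_k)$ for $k=1,2$. Append $h_\epsilon^{\eta,m_1}$ to link 1 and $h_\epsilon^{\eta^3,m_2}$ to link 2.

Consider loads $(f_1,f_2)\in Q=m_1I\times m_2I$ and $f_3=1-f_1-f_2$. For $u'\in\bar v(f_1)$, let $D_1$ be the cost of link 1 minus that of link 2 at value $u'$. For $w'\in\bar v(f_1+f_2)$, let $D_2$ be the cost of link 2 minus that of link 3 at value $w'$.

As $\epsilon\to0$, the loads $f_1,f_2$ tend to $r_1,r_2$ from below. By left-continuity, $u'\to u$ and $w'\to w$ uniformly on $Q$. Let $c$ be the constant of Lemma 3(a) for $q=r_1$. Up to errors that vanish as $\epsilon\to0$, we have the following values on the sides of $Q$.

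| | $f_k$ smallest | $f_k$ largest |
|---|---|---|
| $k=1$ | $D_1=-\alpha\eta^2+O(\eta^3)$ | $D_1\ge c\eta-O(\eta^2)$ |
| $k=2$ | $D_2=-\beta\eta^4+O(\eta^5)$ | $D_2\ge c\eta^3-O(\eta^4)$ |

So for small $\eta$ and then small $\epsilon$, $D_k$ is negative where $f_k$ is smallest and positive where $f_k$ is largest.

Map $(f_1,f_2)$ to the set of projections onto $Q$ of $(f_1-D_1,f_2-D_2)$, over all allowed $u',w'$. This correspondence has a closed graph, and its values are nonempty rectangles. By Kakutani's theorem it has a fixed point. The signs above exclude the boundary of $Q$, so $D_1=D_2=0$ there.

The modified rational links thus satisfy (7) with masses $f_k$ and thresholds $u',w'$. For small $\epsilon$, the appended hinges vanish near $X_1$ and $X_2$. Replace the targets by nearby rationals. All quantities in Definition 1 and Lemma 4 can be made arbitrarily close to their original values, so the strict inequalities persist. Apply Lemma 4 and pass to the limit. ∎

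*Proof of Theorem 2.* Lemma 2 gives the upper bound for $T(\kappa_1,\kappa_2)$. For the lower bound, suppose $C<\infty$. Lemma 3(c) gives $\kappa_2\le C(\kappa_1+v_0)<\infty$. It remains to prove that $\kappa_2>0$ and that $\kappa_2\le C(\kappa_2-R)$.

*Step 1: $\kappa_2>0$.* Suppose $\kappa_2\le0$. By heterogeneity, choose masses $r_k$ with $u=v(r_1)<w=v(r_1+r_2)$.

Since $T$ is nontrivial, some vector $(\ell(y),T(\ell)(y))$ with $y>0$ is linearly independent of $(1,\kappa_1)$. Every point of the open cone spanned by these two vectors is the latency–toll pair, at flow $r_k$, of a series of some $\mathbf 1^{n,r_k}$ and $\ell^{n',r_k/y}$. Choose $p_2$ in this cone, and choose $\alpha>0$ so small that

$$p_1=p_2+\alpha(1,-u)\qquad\text{and}\qquad p_3=p_2-\alpha(1,-w)$$

also lie in it. Fix $a$ larger than the first coordinates of $p_1,p_2,p_3$, and take any $B>a$.

Let link $k$ be a link realizing $p_k$ at flow $r_k$, followed by $h_\epsilon^{B,r_k}$. Then (7) holds, $b_k\ge B$, and $b_1-b_2=b_2-b_3=\alpha$. By continuity there are targets $X_k\in((1-2\epsilon)r_k,\,r_k)$ with $\ell_k(X_k)=a$. Hence $0<\delta<2\epsilon$.

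We have $0<c_2(w)=BK(\epsilon)+O(1)$ and $\kappa_2\le0$, so the left side of (8) tends to $0$ with $\epsilon$. The right side tends to $(w-u)\alpha\min\{r_1,r_3\}>0$. Lemma 5 therefore gives $B\le Ca$. Since $B$ was arbitrary, this is a contradiction.

*Step 2: $\kappa_2\le C(\kappa_2-R)$.* Fix $q$ with $w=v(q)>v_0$, and fix $a\in(0,1)$ with

$$\kappa_2(1-a)<(1-q)(w-v_0).\tag{9}$$

Take a sequence of triples $(\epsilon_1,\epsilon_2,\epsilon_3)$ along which $\epsilon_1$, $\epsilon_2/\epsilon_1$ and $\epsilon_3/\epsilon_2$ tend to $0$, and $\epsilon_kK(\epsilon_k)\to\kappa_2$ for each $k$. Set

$$r_1=(1-q)\epsilon_2/\epsilon_1,\qquad r_2=q-r_1,\qquad r_3=1-q,\qquad u=v(r_1),$$

so that $u\to v_0$. Let link $k$ be $h_{\epsilon_k}^{b_k,r_k}$, where

$$b_1=\frac{u+K(\epsilon_2)}{u+K(\epsilon_1)},\qquad b_2=1,\qquad b_3=\frac{w+K(\epsilon_2)}{w+K(\epsilon_3)}.$$

Then $c_k(z)=b_k(z+K(\epsilon_k))$, so (7) holds. Since $0<\kappa_2<\infty$, we have $b_k\sim\epsilon_k/\epsilon_2$. Hence $b_1>b_2>b_3>0$ eventually, and

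$$r_1b_1\to1-q,\qquad b_3\to0,\qquad \sum_kr_kb_k\to1.$$

Define $X_k$ by $\ell_k(X_k)=a$. By (4), $X_k/r_k\to1$ and

$$\frac{r_k-X_k}{\epsilon_2}=\frac{\epsilon_k}{\epsilon_2b_k}\;r_k\big(b_k-a+O(\epsilon_kb_k)\big).$$

Summing over $k$ gives $\delta/\epsilon_2\to1-a>0$. The left side of (8) thus tends to $\kappa_2(1-a)$. Both terms of the minimum in (8) tend to $1-q$, so the right side tends to $(1-q)(w-v_0)$. By (9), condition (8) holds eventually, and Lemma 5 yields $1\le Ca$.

This holds for every $a\in(0,1)$ satisfying (9). Therefore

$$1-\frac{(1-q)(v(q)-v_0)}{\kappa_2}\ge\frac1C.$$

Optimizing over $q$ gives $\kappa_2\le C(\kappa_2-R)$. ∎
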